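\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarks}[theo]{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\X}{\vk{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{\bf\Large A Dimension-free Piterbarg Inequality\\ and Exit Probabilities of Vector Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

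\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $\X=(X_1,\dots,X_n)$, $n\le\infty$, consist of independent copies of a standard stationary Gaussian process with spectral density of order $(1+|\lambda|)^{-1-\alpha}$, where $0<\alpha<2$. For every function $F$ with Hermite expansion $F=\sum_dF_d$ we prove that
$$
\E\sup_{t\in[0,T]}F(\X(t))^2\le C\sum_{d\ge0}\bigl(1+Td^{1/\alpha}\bigr)\|F_d\|^2,
$$
with $C$ independent of $n$, $T$ and $F$. This determines, up to a constant factor, the probability that $\X$ leaves a safety region of arbitrary shape that is constant or monotone in time: the second moment bound is sharp, uniformly in the dimension, the horizon and the region. We deduce a Slepian-type comparison for arbitrary regions, a description of the polar sets in infinite dimension, and two-sided bounds for chi-processes with trend and any number of degrees of freedom.

\medskip\noindent{\bf Key words:} Piterbarg inequality; chi-process with trend; safety region; maximal inequality; Gaussian capacity; hypercontractivity.

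\medskip\noindent{\bf AMS Classification:} Primary 60G15; Secondary 60G70, 60E15, 31C15.

\section{Introduction}

Let $\{X(t),t\in\R\}$ be a centered stationary Gaussian process with continuous paths, unit variance and covariance function $r$. Suppose that $1-r(t)\sim|t|^\alpha$ as $t\to0$ and that $r(t)<1$ for $t\ne0$. By the theorem of Pickands (1969),
\begin{equation}\label{eq:pick}
\pk{\sup_{t\in[0,T]}X(t)>u}\sim\mathcal H_\alpha Tu^{2/\alpha}\,\pk{X(0)>u},\qquad u\to\infty,
\end{equation}
where $\mathcal H_\alpha$ is the Pickands constant. The corresponding non-asymptotic upper bound is known as the {\it Piterbarg inequality}; see Theorem 8.1 in Piterbarg (1996).

Now let $\X=(X_1,\dots,X_n)$ consist of independent copies of $X$, and let $\chi_n(t)=|\X(t)|$ be the associated chi-process. The analogue of \eqref{eq:pick} for $\chi_n$ is due to Albin (1990) and Piterbarg (1994). Hashorva and Ji (2015) added a trend $g$ with a unique minimum at $0$ and $g(t)\sim ct^\beta$ as $t\to0$. For fixed $n$, and under a lower bound on $c$, they showed that
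\begin{equation}\label{eq:HJ}
\pk{\sup_{t\in[0,T]}(\chi_n(t)-g(t))>u}\sim\mathcal M^c_{\alpha,\beta}\,u^{(2/\alpha-1/\beta)_+}\,\pk{\chi_n(0)>u},\qquad u\to\infty,
\end{equation}
and identified the constant $\mathcal M^c_{\alpha,\beta}$. Their motivation, which goes back to Lindgren (1980), is the probability that a vector load leaves a {\it safety region} $S(t)\subset\R^n$,
\begin{equation}\label{eq:exit}
\pi(S)=\pk{\X(t)\notin S(t)\ \text{for some}\ t\in(0,T)}.
\end{equation}
In \eqref{eq:HJ} the regions are balls. Later work treats ellipsoids (Liu and Ji (2014)), $\ell^p$-balls and level sets of homogeneous functions (Bai (2017, 2018)), and complements of orthants (D\c{e}bicki et al.\ (2020)). These results use the double sum method. The dimension and the shape of the region are fixed, and the level tends to infinity.

Much more is known for Markov processes. There the probability of hitting any set is within a factor two of its Martin capacity, which is a second moment lower bound (Benjamini et al.\ (1995)). For the Ornstein--Uhlenbeck process, maximal inequalities in terms of the Dirichlet form hold in every dimension (Fukushima (1984), Kipnis and Varadhan (1986), Lyons and Zheng (1988)). There are also versions for multiparameter Markov processes (Hirsch and Song (1995), Khoshnevisan and Shi (1999)). For non-Markov Gaussian processes, the standard estimates bound hitting probabilities from below by a capacity and from above by a Hausdorff measure; see Bierm\'e et al.\ (2009), and Hakiki et al.\ (2026) for points in the critical dimension. Their constants depend on $n$ and on a ball containing the target, so they give no information at high levels or in high dimension.

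In this paper we determine the order of \eqref{eq:exit} for constant or monotone regions of any shape, without the Markov property. The constants do not depend on $n$, $T$ or $S$. We work under the following condition.

\medskip\noindent{\bf Assumption S.} $r(t)=\int e^{i\lambda t}f(\lambda)\,d\lambda$, and for some $\alpha\in(0,2)$ and $K\ge1$,
$$
K^{-1}(1+|\lambda|)^{-1-\alpha}\le f(\lambda)\le K(1+|\lambda|)^{-1-\alpha},\qquad\lambda\in\R.
$$

The main step is a Piterbarg inequality for arbitrary functions of $\X$, in which the Hermite degree $d$ plays the role of $u^2$. Chaining proves it for one dyadic block of degrees. The difficulty is to add the blocks in $\ell^2$ rather than in $\ell^1$, which is what the comparison with the second moment requires.

To do so, we repeatedly replace a local functional of the path by a conditional expectation of its maximum over a longer interval. The error is a sum of forward and backward martingales, an idea taken from Lyons and Zheng (1988). The replacement reduces a suitable norm, because of a dichotomy. If two translates of the functional are often large together, then the maximum is strictly subadditive, as in the recursion of Lyons (1992) for percolation on trees. If they are not, then the inequalities of Nelson (1973) and Borell (1982) show that the conditional expectation is small. The conditioning refers to a finite range decomposition, a standard device in renormalization (see Bauerschmidt (2013)).

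The paper is organized as follows. Section 2 states the results and Section 3 proves them. Two technical lemmas are proved in the Appendix.

\section{Main Results}

Assumption S is in force throughout. The letters $c,C$ denote positive constants that depend {\it only on $\alpha$ and $K$}, and $a\asymp b$ means $cb\le a\le Cb$. We allow $n=\infty$, in which case $\R^n$ carries the product topology.

Let $\gamma$ be the standard Gaussian measure on $\R^n$ and $\|\cdot\|$ the norm of $L^2(\gamma)$. Write $F=\sum_{d\ge0}F_d$, where $F_d$ is the projection of $F$ on the Hermite polynomials of total degree $d$. Put
$$
\|F\|_T^2=\sum_{d\ge0}\bigl(1+Td^{1/\alpha}\bigr)\|F_d\|^2,\qquad P_sF=\sum_{d\ge0}e^{-sd}F_d .
$$

\begin{theo}\label{thm:max}
For all $n\le\infty$, $T>0$ and $F\in L^2(\gamma)$,
\begin{equation}\label{eq:max}
\E\sup_{t\in[0,T]\cap\Q}F(\X(t))^2\le C\|F\|_T^2 .
\end{equation}
\end{theo}

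Rational times appear only because $F$ is defined almost everywhere. The next result shows that \eqref{eq:max} gives the right order for every set. For open $A\subset\R^n$ let
$$
\capa_T(A)=\inf\{\|F\|_T^2:\ F\ge1\ \ \gamma\text{-a.e. on }A\}.
$$
For other sets, take the infimum over open supersets.

\begin{theo}\label{thm:const}
For all $n\le\infty$, $T>0$ and Borel sets $A\subset\R^n$,
$$
\pk{\X(t)\in A\ \text{for some}\ t\in[0,T]}\asymp\capa_T(A).
$$
\end{theo}

We now add a trend. Let $S(t)$, $t\in(0,T)$, be closed subsets of $\R^n$. Call a bounded Borel function $\varphi(t,x)\ge0$ {\it admissible} if it vanishes whenever $x\in S(t)$, and set
$$
L_\varphi=\int_0^T\varphi(t,\X(t))\,dt,\qquad \mathcal C(S)=\sup_{\varphi\ \text{admissible}}\frac{(\E L_\varphi)^2}{\E L_\varphi^2},
$$
with $0/0=0$. This quantity involves only the two-point distributions of $\X$. If $S(t)$ is non-decreasing in $t$, put $T_k=2^{-k}T$ and
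$$
\capa(S)=\inf\Bigl\{\|G\|^2+\sum_{k\ge1}\|G^k\|_{T_k}^2:\ P_{T_k^\alpha}G+G^k\ge1\ \ \gamma\text{-a.e. outside }S(T_k),\ k\ge1\Bigr\},
$$
where $G,G^1,G^2,\dots$ range over $L^2(\gamma)$. This quantity depends on the process only through $\alpha$.

\begin{theo}\label{thm:mono}
For all $n\le\infty$, $T>0$ and closed regions $S(t)$ that are monotone in $t$,
$$\mathcal C(S)\le\pi(S)\le C\,\mathcal C(S).
$$
If $S(t)$ is non-decreasing, then also $\pi(S)\asymp\capa(S)$.
\end{theo}

Slepian's lemma compares the probabilities that two processes leave a half-space. Up to a constant, such a comparison holds for all regions.

\begin{cor}\label{cor:slep}
Let $X'$ satisfy Assumption S with $\alpha'\le\alpha$ and the same $K$. There is $C'=C'(\alpha,\alpha',K)$ such that for all $n\le\infty$, $T>0$ and Borel sets $A\subset\R^n$,
$$
\pk{\X(t)\in A\ \text{for some}\ t\in[0,T]}\le C'\,\pk{\X'(t)\in A\ \text{for some}\ t\in[0,T^{\alpha/\alpha'}]}.
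$$
If $\alpha'=\alpha$, then $\X$ and $\X'$ have comparable exit probabilities \eqref{eq:exit} for all monotone closed regions.
\end{cor}

For balls the answer is explicit. Write $\Psi_n(v)=\pk{\chi_n(0)>v}$.

\begin{cor}\label{cor:chi}
For all $n<\infty$, $T>0$, $u\ge\sqrt n$ and non-decreasing $g:[0,T]\to\R$ with $g(0)=0$,
$$
\pk{\sup_{t\in[0,T]}(\chi_n(t)-g(t))>u}\asymp\min\Bigl\{1,\ \Psi_n(u)+\int_0^T\bigl(1+u+g(t)-\sqrt n\bigr)^{2/\alpha}\Psi_n(u+g(t))\,dt\Bigr\}.
$$
\end{cor}

\begin{remarks}\rm
a) For fixed $n$, $g(t)=ct^\beta$ and $u\to\infty$, Corollary \ref{cor:chi} gives the order in \eqref{eq:HJ}. Our results hold up to constant factors and do not identify constants such as $\mathcal M^c_{\alpha,\beta}$. We also do not treat regions with general non-monotone time dependence.

b) For $n=\infty$, $\capa_1$ is equivalent to the $(1/\alpha,2)$-capacity of quasi-sure analysis; see Malliavin (1997). Hence an almost sure Borel property of an i.i.d.\ Gaussian sequence holds for $\X(t)$ at all times simultaneously, with probability one, if and only if it fails only on a set of zero $(1/\alpha,2)$-capacity. For the Ornstein--Uhlenbeck process this is in Fukushima (1984).

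c) Theorem \ref{thm:mono} can fail for smooth processes. Take $n=1$, $T=2\pi$, $S=\R\setminus(-\varepsilon,\varepsilon)$ and $X(t)=\xi\cos t+\eta\sin t$ with independent standard normal $\xi,\eta$. Then $\pi(S)=1$. By averaging over time shifts, it suffices to use time-independent $\varphi$ in $\mathcal C(S)$. For $\varepsilon\le t\le1$ the density of $(X(0),X(t))$ on $(-\varepsilon,\varepsilon)^2$ is at least a constant times $1/t$. Therefore $\mathcal C(S)=O(1/\log(1/\varepsilon))$.
\end{remarks}

\noindent{\bf Examples of $X$}:

\underline{Stable and Mat\'ern covariances}: Assumption S holds for $r(t)=e^{-|t|^\alpha}$, where $f$ is a symmetric stable density, and for $f$ proportional to $(1+\lambda^2)^{-(1+\alpha)/2}$.

\underline{Fractional Brownian motion}: Let $B$ be a fractional Brownian motion with Hurst index $H=\alpha/2$. The spectral density of $X(t)=e^{-Ht}B(e^t)$ is proportional to
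$$
\frac{|\Gamma(1-H+i\lambda)|^2}{(H^2+\lambda^2)\,|\Gamma(1/2+i\lambda)|^2};
$$
see Nuzman and Poor (2000). So Assumption S holds. Theorem \ref{thm:mono} therefore applies to a vector of independent copies of $B$ on $(a,b)$, $a>0$, whenever $t^{-H}S(t)$ is monotone.

\section{Further Results and Proofs}

A bold letter denotes a vector of $n$ independent copies of the corresponding scalar object, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. An inequality $\Cov A\le\rho\Cov U$ between scalar processes is meant in the sense of quadratic forms. Assumption S gives
\begin{equation}\label{eq:r}
c\min(1,|t|^\alpha)\le1-|r(t)|\le1-r(t)\le C|t|^\alpha .
\end{equation}

We use two classical inequalities. In both, the processes are centered and jointly Gaussian, $0<\rho<1$, and $B,B'$ are non-negative functionals.

\smallskip\noindent{\bf (H1)} (Nelson (1973).) Let $U=A+Y$ with $A,Y$ independent and $\Cov A\le\rho\Cov U$. Then for $q\ge1$,
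$$
\bigl\|\E[B(\vk U)\mid\vk A]\bigr\|_q\le\|B(\vk U)\|_{1+\rho(q-1)}.
$$
Also, if $\xi_k$ lies in the $k$th Wiener chaos and $p\ge2$, then $\|\sum_k\xi_k\|_p^2\le\sum_k(p-1)^k\|\xi_k\|_2^2$.

\smallskip\noindent{\bf (H2)} (Borell (1982); see Mossel et al.\ (2006) for the two-function form.) Suppose that every linear functional of $U$ has correlation at most $\rho$ with every linear functional of $U'$. Then
$$
\E B(\vk U)B'(\vk U')\ge\|B(\vk U)\|_{1-\rho}\,\|B'(\vk U')\|_{1-\rho}.
$$

These inequalities are usually stated for the Ornstein--Uhlenbeck operator. The forms above follow by Jensen's inequality, since the conditional expectations involved are compositions of that operator with a measure-preserving Markov operator.

\medskip\noindent{\bf Decomposition into scales.} Let $\kappa(t)=(1-2|t|)_+^2$. Its Fourier transform is $\hat\kappa(\lambda)=8(\lambda-2\sin(\lambda/2))/\lambda^3\asymp(1+|\lambda|)^{-2}$. With independent white noises $W_j$, $j\ge0$, put
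$$
Y_j(t)=c_0\,2^{j(1-\alpha)/2}\int\kappa(2^j(t-s))\,W_j(ds).
$$
Thus $Y_j(t)$ depends on $W_j$ only within distance $2^{-j-1}$ of $t$. The spectral density of $Y_j$ is
$$
g_j(\lambda)\asymp c_0^2\,2^{-j(1+\alpha)}(1+2^{-j}|\lambda|)^{-4}.
$$
Fix $c_0=c_0(\alpha,K)>0$ so small that $f^\circ=f-\sum_jg_j\ge0$. Let $V_j$, $j\ge0$, be stationary Gaussian processes, independent of each other and of the white noises. The spectral density of $V_0$ is $f^\circ\one\{|\lambda|\le1\}$, and that of $V_j$, $j\ge1$, is $f^\circ\one\{2^{j-1}<|\lambda|\le2^j\}$. We may assume that $X=\sum_{j\ge0}(Y_j+V_j)$. For $0\le i<j$ take continuous versions of
$$
Z_j=\sum_{l\le j}(Y_l+V_l),\qquad Y_{i,j}=\sum_{i<l\le j}Y_l,\qquad V_{i,j}=\sum_{i<l\le j}V_l,\qquad V_{>j}=\sum_{l>j}V_l .
$$
Let $\G_j$ be generated by $\vk W_0,\dots,\vk W_j$ and by {\it all} the $\vk V_l$. Comparing spectral densities gives
\begin{equation}\label{eq:dom}
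\Cov V_{i,j}\le C\Cov Y_{i,j},\qquad\Cov Y_i\le C\Cov Y_{i+1}\le C\Cov Y_{i,j}.
\end{equation}

The following lemma, proved in the Appendix, is where $\alpha<2$ is essential.

\begin{lem}\label{lem:center}
For each $i\ge0$, the restriction of $Z_i$ to $[0,3\cdot2^{-i}]$ has the law of $w+R(\cdot)$. Here $w$ is a centered Gaussian random variable, and $R$ is an independent continuous centered Gaussian process with $\Cov R\le C\Cov Y_i$.
\end{lem}

Together with \eqref{eq:dom}, this gives $\rho=\rho(\alpha,K)\in(0,1)$ such that for all $j>i$, on $[0,3\cdot2^{-i}]$,
\begin{equation}\label{eq:rho}
Z_j\stackrel d=w+A+Y_{i,j},\qquad A=R+V_{i,j},\qquad\Cov A\le\rho\Cov(A+Y_{i,j}).
\end{equation}
We fix $q\in(2,3]$ such that $q_0:=1+\rho(q-1)<2$. We write $\|\cdot\|_{p,w}$ for the $L^p$ norm conditional on $\vk w$.

Let $\D_j$ be the family of closed dyadic intervals of length $2^{-j}$. For $I=[a,a+2^{-j}]$ put $I^*=[a-2^{-j},a+2\cdot2^{-j})$. Every point lies in three of the sets $I^*$, $I\in\D_j$, and $I\subset J$ implies $I^*\subset J^*$.

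\begin{lem}\label{lem:mart}
Fix an integer $h\ge1$. Let $D_J\in L^2(\mathbb P)$ be indexed by finitely many dyadic intervals of length at most $1$. Suppose that for $J\in\D_i$ the variable $D_J$ is a function of $(\vk V_l)_{l\ge0}$ and $(\vk Y_l|_J)_{l\le i+h}$, and that $\E[D_J\mid\G_{i+h-1}]=0$. Then
$$
\E\sup_t\Bigl(\sum_J\one_{J^*}(t)D_J\Bigr)^2\le50\sum_J\E D_J^2 .
$$
\end{lem}

\noindent{\sc Proof of Lemma \ref{lem:mart}.} Divide the intervals $2^{-i}[k,k+1]$ into two classes according to the parity of $k$. It suffices to prove the bound for each class with constant $25$.

For $J\in\D_i$, let $\mathcal F_J$ be generated by all the noise except the part of $\vk W_{i+h}$ within distance $2^{-i-2}$ of $J$. The variable $D_J$ depends only on this excepted part and on $\G_{i+h-1}$. By independence, $\E[D_J\mid\mathcal F_J]=\E[D_J\mid\G_{i+h-1}]=0$.

The variable $D_{J'}$ is $\mathcal F_J$-measurable if $J'$ is longer than $J$, or if $\operatorname{dist}(J,J')\ge2^{-i-1}$. Any other $J'\ne J$ in the class of $J$ is strictly shorter than $J$. Being dyadic, it is contained in the closed $2^{-i-1}$-neighbourhood of $J$, so $J'^*\subset J^*$.

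Order the class by increasing left endpoint $a_J$ of $J^*$, putting longer intervals first in case of ties. If $J'$ precedes $J$, then $D_{J'}$ is $\mathcal F_J$-measurable. So $(D_J)$ is a martingale difference sequence. The same is true for the order by decreasing right endpoint $b_J$, with the same rule for ties. Now
$$
\one_{J^*}(t)=\one\{a_J\le t\}+\one\{b_J>t\}-1 .
$$
By Doob's inequality, the $L^2$ norm of the supremum is at most $(2+2+1)(\sum_J\E D_J^2)^{1/2}$. \QED

\noindent{\bf Local functionals.} A {\it functional of level $j\ge0$} is a Borel map $M:C([0,2^{-j}],\R^n)\to[0,\infty]$. For $I=[a,a+2^{-j}]\in\D_j$ define
$$
M_I=M\bigl((\vk Z_j+\vk V_{>j})(a+\cdot)\bigr),\qquad b_I=\E[M_I^q\mid\vk Z_j]^{1/q},\qquad N(M)^2=2^j\,\E b_I^2 .
$$
We consider only functionals with $N(M)<\infty$. Since $V_{>j}$ is stationary and independent of $Z_j$, the variable $b_I$ is a functional of $\vk Z_j(a+\cdot)$ on $[0,2^{-j}]$, the same one for all $I$. Since $q>2$, we have $2^j\E M_I^2\le N(M)^2$.

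For $0\le i<j$ and $J\in\D_i$ put
$$
\widetilde M_J=\max_{I\in\D_j,\,I\subset J}M_I,\qquad(\Pi_iM)_J=\E[\widetilde M_J\mid\G_i].
$$
We have $Z_j+V_{>j}=Z_i+V_{>i}+Y_{i,j}$, and the conditional expectation integrates out $\vk Y_{i,j}$. Hence $\Pi_iM$ is a functional of level $i$.

\begin{lem}\label{lem:gain}
There is $\theta=\theta(\alpha,K)>0$ such that the following holds for every functional $M$ of level $j$.

(i) $N(\Pi_iM)\le N(M)$ for all $0\le i<j$.

(ii) If $1\le m\le j$, then $N(\Pi_iM)\le Cm^{-\theta}N(M)$ for some $i\in\{j-m,\dots,j-1\}$.
\end{lem}

\noindent{\sc Proof of Lemma \ref{lem:gain}.} Assume that $N(M)=1$. For every integer $i\le j$, possibly negative, and $J\in\D_i$ set
$$
B_J=\Bigl(\sum_{I\in\D_j,\,I\subset J}b_I^q\Bigr)^{1/q},\qquad e_i=2^i\,\E B_J^2 .
$$
Since $(x^q+y^q)^{2/q}\le x^2+y^2$, we have $0\le e_{i-1}\le e_i\le e_j=1$. Fix $0\le i<j$. Let $J_k=2^{-i}[k-1,k]$ and $B_k=B_{J_k}$ for $1\le k\le4$.

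\underline{Step 1: overlap forces a loss.} For $x\ge y\ge0$ the function $x^2+y^2-(x^q+y^q)^{2/q}$ is non-decreasing in $x$, so it is at least $(2-2^{2/q})y^2$. Thus
$$
B_{J_1\cup\dots\cup J_4}^2\le\sum_{k=1}^4B_k^2-(2-2^{2/q})\min(B_1,B_3)^2,
$$
and $2^i\E\min(B_1,B_3)^2\le C(e_i-e_{i-2})$. Also $2^i\E\max(B_1,B_3)^2\le2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:loss}
2^i\,\E B_1B_3\le C(e_i-e_{i-2})^{1/2}.
\end{equation}

\underline{Step 2: small overlap forces a small conditional expectation.} All variables in this step depend only on the processes on $[0,3\cdot2^{-i}]$. We may therefore take $Z_i=w+R$ and $Z_j=w+U$, where $U=A+Y_{i,j}$ as in \eqref{eq:rho}. The covariance of $U$ is that of $Z_j$ minus a constant, so it depends only on time differences. Hence $B_1$ and $B_3$ have the same conditional law given $\vk w$.

The restrictions of $Y_{i,j}$ to $J_1$ and $J_3$ are independent. By \eqref{eq:rho}, linear functionals of $U|_{J_1}$ and of $U|_{J_3}$ then have correlation at most $\rho$. So (H2) gives
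\begin{equation}\label{eq:rev}
\|B_1\|_{1-\rho,w}^2\le\E[B_1B_3\mid\vk w].
\end{equation}

The $L^q$ norm of $\widetilde M_{J_1}$ with respect to $\vk V_{>j}$ alone is at most $B_1$. Minkowski's inequality, applied to the integration over $\vk Y_{i,j}$, and then (H1) yield
$$
\|(\Pi_iM)_{J_1}\|_{q,w}\le\bigl\|\E[B_1\mid\vk w,\vk A]\bigr\|_{q,w}\le\|B_1\|_{q_0,w}.
$$
Let $b'=\E[(\Pi_iM)_{J_1}^q\mid\vk w,\vk R]^{1/q}$. Then $N(\Pi_iM)^2=2^i\E b'^2$, and $\|b'\|_{2,w}\le\|b'\|_{q,w}=\|(\Pi_iM)_{J_1}\|_{q,w}$. Therefore
\begin{equation}\label{eq:forw}
N(\Pi_iM)^2\le2^i\,\E\|B_1\|_{q_0,w}^2 .
\end{equation}
Since $q_0<2$, the right side is at most $e_i\le1$. This proves (i).

Define $\eta\in(0,1)$ by $1/q_0=\eta/(1-\rho)+(1-\eta)/2$. Then $\|B_1\|_{q_0,w}\le\|B_1\|_{1-\rho,w}^\eta\|B_1\|_{2,w}^{1-\eta}$. By H\"older's inequality and \eqref{eq:loss}--\eqref{eq:forw},
$$
N(\Pi_iM)^2\le(2^i\,\E B_1B_3)^\eta\,e_i^{1-\eta}\le C(e_i-e_{i-2})^{\eta/2}.
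$$
Finally, $\sum_{i=j-m}^{j-1}(e_i-e_{i-2})\le2$, so one of the terms is at most $2/m$. This proves (ii) with $\theta=\eta/4$. \QED

Let $T=2^{-j_0}$ with $j_0\ge0$. For a functional $M$ of level $j\ge j_0$ put
$$
\Sigma[M](t)=\sum_{I\in\D_j,\,I\subset[0,T]}\one_{I^*}(t)M_I .
$$

\begin{prop}\label{prop:sum}
If $M^j$ is a functional of level $j$ for each $j_0\le j\le j_1$, then
$$
\Bigl\|\sup_t\sum_j\Sigma[M^j](t)\Bigr\|_2\le C\mathcal N,\qquad\text{where}\quad\mathcal N^2=T\sum_jN(M^j)^2 .
$$
\end{prop}

\noindent{\sc Proof of Proposition \ref{prop:sum}.} All dyadic intervals in this proof lie in $[0,T]$. For a single functional we have $\Sigma[M]\le3\max_IM_I$ and $\sum_I\E M_I^2\le TN(M)^2$. Hence
\begin{equation}\label{eq:triv}
\|\sup_t\Sigma[M](t)\|_2\le3\sqrt T\,N(M).
\end{equation}
So for fixed $n,j_0,j_1$ the best constant $C_*$ in the proposition is finite.

Let $M$ have level $j$ and let $j_0\le i<j$. Then
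\begin{equation}\label{eq:push}
\Sigma[M]\le3\sum_{J\in\D_i}\one_{J^*}\widetilde M_J=3\Sigma[\Pi_iM]+3\sum_{h=1}^{j-i}\sum_{J\in\D_i}\one_{J^*}D_J^h,
\end{equation}
where $D_J^h=\E[\widetilde M_J\mid\G_{i+h}]-\E[\widetilde M_J\mid\G_{i+h-1}]$. These variables satisfy the hypotheses of Lemma \ref{lem:mart}, and
$$
\sum_J\E(D_J^h)^2\le\sum_J\E\widetilde M_J^2\le TN(M)^2 .
$$

Fix $m\ge1$. For $j>j_0+m$ choose $i(j)$ for $M^j$ by Lemma \ref{lem:gain}(ii), and put
$$
\overline M^j=\Pi_{j-m-1}\Pi_{i(j)}M^j .
$$
These functionals have distinct levels in $[j_0,j_1]$. By Lemma \ref{lem:gain}, $N(\overline M^j)\le Cm^{-\theta}N(M^j)$. Applying \eqref{eq:push} twice gives $\Sigma[M^j]\le9\Sigma[\overline M^j]+E^j$, where $E^j$ collects the martingale terms.

Group the terms of $\sum_jE^j$ according to three things: which of the two applications produced them, the value of $h$, and the value of $j-i(j)$. There are at most $2m^2$ groups. Within a group, different $j$ involve intervals of different lengths, so Lemma \ref{lem:mart} applies to the whole group. Thus $\|\sup_t|\sum_jE^j|\|_2\le Cm^2\mathcal N$.

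The levels $j\le j_0+m$ contribute at most $3(m+1)\mathcal N$, by \eqref{eq:triv}. Applying the definition of $C_*$ to the functionals $\overline M^j$, we obtain
$$
C_*\le Cm^2+Cm^{-\theta}C_* .
$$
Choose $m=m(\alpha,K)$ with $Cm^{-\theta}\le1/2$. Then $C_*\le2Cm^2$. \QED

The last ingredient is the estimate for one block of degrees. It is proved in the Appendix.

\begin{lem}\label{lem:block}
Let $j\ge0$ and let $F$ be a polynomial of degree at most $2^{\alpha j}$. For $I\in\D_j$ put $\widehat M_I=\sup_{t\in I}|F(\X(t))|$. Then:

(a) $M_I=\E[\widehat M_I\mid\G_j]$ defines a functional of level $j$ with $N(M)^2\le C2^j\|F\|^2$;

(b) $\|\widehat M_I-\E[\widehat M_I\mid\G_{j+h}]\|_2\le C2^{-\alpha h/3}\|F\|$ for all $h\ge0$;

(c) $\E\sup_{t\in[0,2^{-j}]}|F(\X(t))-F(\X(0))|^2\le C2^{-\alpha j}\sum_dd\,\|F_d\|^2$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:max}}

It suffices to treat polynomials in finitely many variables. Indeed, they are dense for $\|\cdot\|_T$, the inequality passes to the limit on each finite set of times, and monotone convergence then applies.

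Let $T=2^{-j_0}\le1$. Write $F=\sum_{j=j_0}^{j_1}F^j$, where $F^{j_0}$ contains the degrees $d\le2^{\alpha j_0}$, and for $j>j_0$ the block $F^j$ contains the degrees $2^{\alpha(j-1)}<d\le2^{\alpha j}$. Then
$$
T\sum_j2^j\|F^j\|^2\le2\|F\|_T^2 .
$$
Associate $\widehat M_I^j$ and $M^j$ with $F^j$ as in Lemma \ref{lem:block}. For $I\in\D_j$ put $D_I^h=\E[\widehat M^j_I\mid\G_{j+h}]-\E[\widehat M^j_I\mid\G_{j+h-1}]$. By martingale convergence, almost surely for all $t\in[0,T]$,
$$
|F(\X(t))|\le\sum_j\Sigma[M^j](t)+\sum_{h\ge1}\ \sum_j\sum_{I\in\D_j,\,I\subset[0,T]}\one_{I^*}(t)D_I^h .
$$
By Proposition \ref{prop:sum} and Lemma \ref{lem:block}(a), the supremum of the first term has $L^2$ norm at most $C\|F\|_T$. By Lemmas \ref{lem:mart} and \ref{lem:block}(b), the term with a given $h$ contributes at most $C2^{-\alpha h/3}\|F\|_T$. Summing over $h$ proves \eqref{eq:max} for dyadic $T\le1$, and hence for all $T\le1$. For $T>1$, apply the case $T=1$ to $F-F_0$ on $\lceil T\rceil$ unit intervals and add the results. \QED

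We also need the following version for increments:
\begin{equation}\label{eq:incr}
\E\sup_{t\in[0,T]\cap\Q}|F(\X(t))-F(\X(0))|^2\le C\sum_{d\ge1}\bigl(T^\alpha d+Td^{1/\alpha}\bigr)\|F_d\|^2 .
\end{equation}
For $T>1$ it follows from \eqref{eq:max} applied to $F-F_0$. For $2^{-j-1}<T\le2^{-j}\le1$, use Lemma \ref{lem:block}(c) for the degrees $d\le2^{\alpha j}$, and \eqref{eq:max} for the other degrees, which satisfy $Td^{1/\alpha}\ge1/2$.

\subsection{Proof of Theorems \ref{thm:const} and \ref{thm:mono}}

Define isometries $U_t:L^2(\gamma)\to L^2(\mathbb P)$ by $U_tF=F(\X(t))$. They map Hermite degree $d$ into the $d$th Wiener chaos, and $U_s^*U_t=r(t-s)^d$ on degree $d$.

For $d\ge1$ the spectral density of $r^d$ is at most $Cd^{-1/\alpha}$. For $d=1$ this is part of Assumption S. For $d\ge2$, \eqref{eq:r} and $\int r^2\le C$ give
$$
\int|r(t)|^d\,dt\le\int_{-1}^1e^{-cd|t|^\alpha}dt+C(1-c)^{d-2}\le Cd^{-1/\alpha}.
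$$
By Plancherel's theorem, for functions $\varphi_t$ of pure degree $d\ge1$,
\begin{equation}\label{eq:bessel}
\Bigl\|\int_0^TU_t\varphi_t\,dt\Bigr\|_2^2\le Cd^{-1/\alpha}\int_0^T\|\varphi_t\|^2dt .
\end{equation}

We begin with Theorem \ref{thm:mono}. Since $L_\varphi$ vanishes unless an exit occurs, the Cauchy--Schwarz inequality gives $\mathcal C(S)\le\pi(S)$. By time reversal we may assume that $S(t)$ is non-decreasing. It remains to show that $\pi(S)\le C\capa(S)$ and $\capa(S)\le C\,\mathcal C(S)$. Put $s_k=T_k^\alpha$.

\underline{Step 1: $\pi(S)\le C\capa(S)$.} Let $G,G^k$ be as in the definition of $\capa(S)$. The paths are continuous and the regions are closed and non-decreasing, so an exit implies an exit at a rational time $t\in(0,T)$. If $T_k\le t<2T_k$, then $\X(t)\notin S(T_k)$. Hence, almost surely on the exit event,
$$
\Xi:=\sup_{k\ge1}\ \sup_{t\in[0,2T_k]\cap\Q}\bigl|(P_{s_k}G+G^k)(\X(t))\bigr|\ge1 .
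$$
The maximal theorem for symmetric Markov semigroups (Stein (1970), Chapter III) states that $\|\sup_k|P_{s_k}G|\,\|\le C\|G\|$ with an absolute constant. We apply it at time $0$, apply \eqref{eq:incr} to each $P_{s_k}G$, and apply \eqref{eq:max} to each $G^k$. This gives
$$
\E\,\Xi^2\le C\|G\|^2+C\sum_{d\ge1}\|G_d\|^2\sum_{k\ge1}\bigl(s_kd+(s_kd)^{1/\alpha}\bigr)e^{-2s_kd}+C\sum_{k\ge1}\|G^k\|_{T_k}^2 .
$$
The inner sum in the middle term is at most $C$, because $(s_k)$ is geometric. Chebyshev's inequality completes the step.

\underline{Step 2: $\capa(S)\le C\,\mathcal C(S)$.} Let $L$ be the point nearest to the constant $1$ in the $L^2(\mathbb P)$-closure of the convex cone $\{L_\varphi:\varphi\text{ admissible}\}$. Then $\E L^2=\E L$, which implies $\E L^2\le\mathcal C(S)$. Moreover $\E(L-1)L_\varphi\ge0$ for all admissible $\varphi$.

The set $\{(t,x):x\notin S(t)\}$ is Borel, being a countable union of products of intervals and open sets. Hence $\Phi_t=U_t^*L$ satisfies
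\begin{equation}\label{eq:equil}
\Phi_t(x)\ge1\qquad\text{for almost every $(t,x)$ with $x\notin S(t)$.}
\end{equation}
Let $a_d$ be the squared norm of the $d$th chaos component of $L$, so that $\sum_da_d\le\mathcal C(S)$. Let $\Phi_{t,d}$ be the degree $d$ component of $\Phi_t$. By \eqref{eq:r} and the dual of \eqref{eq:bessel},
\begin{equation}\label{eq:Phi}
\|\Phi_{t,d}\|^2\le a_d,\qquad\|\Phi_{t,d}-\Phi_{0,d}\|^2\le Ct^\alpha d\,a_d,\qquad d^{1/\alpha}\int_0^T\|\Phi_{t,d}\|^2dt\le Ca_d .
\end{equation}
Take
$$
G=\Phi_0,\qquad G^k=\frac2{T_k}\int_{T_k/2}^{T_k}\Phi_t\,dt-P_{s_k}G .
$$
By \eqref{eq:equil} and monotonicity, $P_{s_k}G+G^k\ge1$ a.e.\ outside $S(T_k)$. By \eqref{eq:Phi},
$$
(1+T_kd^{1/\alpha})\|G^k_d\|^2\le
\begin{cases}
Cs_kd\,a_d,&s_kd\le1,\\[1mm]
Cd^{1/\alpha}\int_{T_k/2}^{T_k}\|\Phi_{t,d}\|^2dt+C(s_kd)^{1/\alpha}e^{-2s_kd}a_d,&s_kd>1 .
\end{cases}
$$
The sum of these bounds over $k$ is at most $Ca_d$. Summing over $d$ proves Theorem \ref{thm:mono}.

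\underline{Step 3: constant regions.} Denote the probability in Theorem \ref{thm:const} by $p(A)$. Let $A$ be open and $S(t)=\R^n\setminus A$. Theorem \ref{thm:max} gives $p(A)\le C\capa_T(A)$. Conversely, $F=T^{-1}\int_0^T\Phi_t\,dt$ is at least $1$ a.e.\ on $A$. By \eqref{eq:Phi}, $\|F\|_T^2\le C\,\mathcal C(S)\le Cp(A)$.

On open sets, $p$ is increasing, strongly subadditive and continuous along increasing sequences. So $p^*(A)=\inf\{p(O):O\supset A\text{ open}\}$ is a Choquet capacity; see Dellacherie and Meyer (1978), Chapter III. It agrees with $p$ on compact sets, because $\X([0,T])$ is compact. For Borel $A$, Choquet's theorem gives
$$
p^*(A)=\sup\{p(A'):A'\subset A\text{ compact}\}.
$$
Thus the hitting event is measurable up to a null set, and $p(A)=p^*(A)\asymp\capa_T(A)$. \QED

\subsection{Proof of Corollaries \ref{cor:slep} and \ref{cor:chi}}

Corollary \ref{cor:slep} follows from Theorems \ref{thm:const} and \ref{thm:mono}, since $Td^{1/\alpha}\le1+T^{\alpha/\alpha'}d^{1/\alpha'}$.

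We turn to Corollary \ref{cor:chi}. For $v\ge\sqrt n$ put $\tau=\tau_v=1+v-\sqrt n$. Note that $v,\tau\ge1$ and $0\le v^2-n\le2v\tau$.

\underline{Upper bound.} Let $z=\tau(|x|^2-v^2)/(2v)$ and $F=\psi(z)$. Here $\psi$ is a fixed smooth function with values in $[0,1]$, equal to $0$ for $z\le-1/4$ and to $1$ for $z\ge0$. On functions of $z$, the generator $\mathcal L=\Delta-x\cdot\nabla$ of $(P_s)$ acts as
$$
\mathcal L=\tau^2\Bigl[\Bigl(1+\frac{2z}{v\tau}\Bigr)\partial_z^2+\Bigl(\frac{n-v^2}{v\tau}-\frac{2z}{\tau^2}\Bigr)\partial_z\Bigr].
$$
Fix an integer $k\ge1/\alpha$. Then $|\mathcal L^kF|\le C\tau^{2k}\one\{z\ge-1/4\}$.

For $|z|\le1/4$ we have $|x|^2\ge v^2/2$. In this range the logarithmic derivative of the density of $z$, which is $v(n-2-|x|^2)/(\tau|x|^2)$, has absolute value at most $10$. Hence $\gamma\{z\ge-1/4\}\le C\Psi_n(v)$. Since $d^{1/\alpha}\le\tau^{2/\alpha}(1+\tau^{-4k}d^{2k})$, Theorem \ref{thm:max} gives, for every bounded interval $I$,
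$$
\pk{\sup_{t\in I}\chi_n(t)>v}\le C\bigl(1+|I|\tau_v^{2/\alpha}\bigr)\Psi_n(v).
$$
Define $v_l$ by $\Psi_n(v_l)=2^{-l}\Psi_n(u)$, $l\ge0$. Apply the last bound with $v=v_l$ on the interval $\{t:v_l\le u+g(t)<v_{l+1}\}$, and sum over $l$.

\underline{Lower bound.} Let $F=\one\{|x|>v\}$. Gaussian concentration gives $\Psi_n(v)\le e^{-(v-\sqrt n)^2/2}$. By Nelson's inequality, for $0<s\le1$,
$$
\sum_de^{-sd}\|F_d\|^2\le\Psi_n(v)^{2/(1+e^{-s})}\le\Psi_n(v)\,e^{-s(v-\sqrt n)^2/6}.
$$
Integrating against $s^{1/\alpha-1}ds$ over $(0,1]$ yields $\sum_{d\ge1}d^{-1/\alpha}\|F_d\|^2\le C\tau_v^{-2/\alpha}\Psi_n(v)$.

Take $\varphi(t,x)=\tau_{u+g(t)}^{2/\alpha}\one\{|x|>u+g(t)\}$. Then $\E L_\varphi$ is the integral in the corollary, and \eqref{eq:bessel} gives $\Var L_\varphi\le C\,\E L_\varphi$. So the crossing probability is at least $c\min(1,\E L_\varphi)$. It is also at least $\Psi_n(u)$. \QED

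\section{Appendix}

\noindent{\sc Proof of Lemma \ref{lem:center}.} Put $\ell=2^{-i}$, and let $f_i$ be the spectral density of $Z_i$. Then $g_i\le f_i\le f$. Moreover, for each $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:high}
f_i(\lambda)\le C_\varepsilon\,g_i(\lambda)\qquad\text{for }|\lambda|>\varepsilon/\ell .
\end{equation}
For $|\lambda|\le1/\ell$ this follows from Assumption S. For $|\lambda|>1/\ell$ we have $f_i=\sum_{l\le i}g_l\le C\sum_{l\le i}2^{l(3-\alpha)}\lambda^{-4}\le Cg_i$.

Let $\mu$ be a finitely supported real signed measure on $[0,3\ell]$, with Fourier transform $\hat\mu$. Set
$$
Q=\Var\int Z_i\,d\mu=\int|\hat\mu|^2f_i\,d\lambda,\qquad Q_0=\Var\int Y_i\,d\mu=\int|\hat\mu|^2g_i\,d\lambda .
$$
For $\phi\in C_c^\infty(\R)$, Fourier inversion and the Cauchy--Schwarz inequality give
$$
\Bigl|\int\phi(t/\ell)\,\mu(dt)\Bigr|^2\le C\ell^{-\alpha}Q_0\int|\hat\phi(x)|^2(1+|x|)^4dx .
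$$
Apply this to $\phi(x)=x^ke^{\sqrt{-1}\,\lambda\ell x}\zeta(x)$, where $\zeta$ is a fixed cutoff equal to $1$ on $[0,3]$. We get $|\hat\mu^{(k)}(\lambda)|^2\le C\ell^{2k-\alpha}Q_0$ for $k\le2$ and $|\lambda|\le1/\ell$. The function $|\hat\mu|^2$ is even, so Taylor's formula gives
$$
\bigl||\hat\mu(\lambda)|^2-\hat\mu(0)^2\bigr|\le C\lambda^2\ell^{2-\alpha}Q_0,\qquad|\lambda|\le1/\ell .
$$
Put $\sigma^2=\int_{|\lambda|\le\varepsilon/\ell}(f_i-g_i)\,d\lambda$. Since $\alpha<2$, we have $\int_{|\lambda|\le\varepsilon/\ell}\lambda^2f\,d\lambda\le C(\varepsilon/\ell)^{2-\alpha}$. Hence
$$
Q-\sigma^2\hat\mu(0)^2=Q_0+\int_{|\lambda|>\varepsilon/\ell}|\hat\mu|^2(f_i-g_i)\,d\lambda+E,\qquad|E|\le C\varepsilon^{2-\alpha}Q_0 .
$$
Choose $\varepsilon=\varepsilon(\alpha,K)$ with $C\varepsilon^{2-\alpha}\le1$. By \eqref{eq:high}, $0\le Q-\sigma^2\hat\mu(0)^2\le CQ_0$.

So $\Cov(Z_i(s),Z_i(t))-\sigma^2$ is the covariance of a Gaussian process $R$ on $[0,3\ell]$, and $\Cov R\le C\Cov Y_i$. The increments of $R$ have the law of those of $Z_i$, so $R$ has a continuous version. Take $w$ independent of $R$ with variance $\sigma^2$. \QED

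\noindent{\sc Proof of Lemma \ref{lem:block}.} By stationarity let $I=[0,2^{-j}]$. On $I$ write $Z_j=w+R$ as in Lemma \ref{lem:center}. Then $v=1-\Var w$ satisfies $v\asymp2^{-\alpha j}$. The process $\xi(t)=(X(t)-w)/\sqrt v$ has unit variance and is independent of $w$. By \eqref{eq:r},
$$
1-\E\xi(s)\xi(t)\le C(2^j|t-s|)^\alpha .
$$
Let $p=6/\alpha>3$ and $\phi_w(x)=F(\vk w+\sqrt v\,x)$, with Hermite components $\phi_{w,k}$. Then
$$
\E\sum_kz^k\|\phi_{w,k}\|^2=\sum_d(1-v+zv)^d\|F_d\|^2 .
$$
Indeed, for $z\in[0,1]$ both sides equal $\E F(\vk\eta)F(\vk\eta')$, where $\eta,\eta'$ are standard normal with correlation $1-v+zv$. Both sides are polynomials in $z$, so the identity holds for all $z$.

Put $\beta^2=\sum_{k\ge1}(2p)^k\|\phi_{w,k}\|^2$. Since $vd\le C$ for all degrees of $F$, the cases $z=2p$ and $z=0$ give
\begin{equation}\label{eq:beta}
\E\beta^2\le C2^{-\alpha j}\sum_dd\,\|F_d\|^2\le C\|F\|^2,\qquad\E\|\phi_{w,0}\|^2\le\|F\|^2 .
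\end{equation}
Let $\xi,\xi'$ be jointly Gaussian standard variables, independent of $w$, with correlation $1-\delta$. By (H1),
\begin{equation}\label{eq:Lp}
\|\phi_w(\vk\xi)\|_{p,w}^2\le\|\phi_{w,0}\|^2+\beta^2,\qquad
\|\phi_w(\vk\xi)-\phi_w(\vk\xi')\|_{p,w}^2\le\sum_k2k\delta(p-1)^k\|\phi_{w,k}\|^2\le\delta\beta^2 .
\end{equation}

For $t\in[0,2^{-j})$, let $t_h$ be $t$ rounded down to a multiple of $2^{-j-h}$. There are $2^h$ pairs $(t_h,t_{h-1})$, and $2^{h/p}2^{-\alpha h/2}=2^{-\alpha h/3}$. Dyadic chaining with \eqref{eq:Lp} therefore gives
\begin{equation}\label{eq:chain}
\Bigl\|\sup_t|F(\X(t))-F(\X(t_h))|\Bigr\|_{p,w}\le C2^{-\alpha h/3}\beta,\qquad h\ge0 .
\end{equation}
The case $h=0$ and \eqref{eq:beta} prove (c). With \eqref{eq:Lp} they also give $\E\|\widehat M_I\|_{p,w}^2\le C\|F\|^2$.

Conditioning on $\G_j$ integrates out the $\vk Y_l$ with $l>j$, so $M$ is a functional of level $j$. By Jensen's inequality, $\|b_I\|_{2,w}\le\|b_I\|_{q,w}\le\|\widehat M_I\|_{q,w}$. Since $q<p$, this proves (a).

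For (b), form $X'$ from $X$ by replacing the $Y_l$, $l>j+h$, with independent copies. Then
$$
\|\widehat M_I-\E[\widehat M_I\mid\G_{j+h}]\|_2\le\Bigl\|\sup_{t\in I}|F(\X(t))-F(\X'(t))|\Bigr\|_2 .
$$
At each of the $2^h$ grid points, \eqref{eq:Lp} applies to $X$ and $X'$ with $\delta\le C2^{-\alpha h}$. So the maximum over the grid has conditional $L^p$ norm at most $C2^{-\alpha h/3}\beta$. Between grid points use \eqref{eq:chain} for both $X$ and $X'$. Now \eqref{eq:beta} gives (b). \QED

\end{document}
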